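\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\crit}{\operatorname*{crit}}

\title{\textbf{Non-Abelian anomalous symmetries\\ in K\"ahler geometry}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bykov and Kuzovchikov gauged centrally extended Abelian algebras of K\"ahler isometries in $\mathcal N=(2,2)$ superspace, using $k$ auxiliary twisted chiral fields for an extension of rank $2k$. We gauge every finite-dimensional algebra of holomorphic isometries. We also find the least possible number of twisted chiral fields when auxiliary chiral fields are allowed. It depends only on the extended Lie algebra, and equals $\lceil k/2\rceil$ in the Abelian case. Finally, we construct generalized K\"ahler potentials for non-Abelian T-duals of K\"ahler manifolds, anomalous or not, and for quotients at complex coadjoint orbits.
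\end{abstract}

\section{Introduction}

A two-dimensional sigma model with $\mathcal N=(2,2)$ supersymmetry is described in superspace by one real function. If only chiral superfields are present, this function is a K\"ahler potential~\cite{Zumino}. With twisted chiral~\cite{GHR} and semi-chiral~\cite{BLR} superfields it is a potential for generalized K\"ahler geometry~\cite{Gualtieri,LRUZ}.

An isometry need not preserve the potential, and this complicates gauging~\cite{BW}. Hull, Karlhede, Lindstr\"om and Ro\v cek~\cite{HKLR} restored invariance by means of auxiliary chiral fields. They found an obstruction, which is the central extension of the algebra of moment maps. Following~\cite{BK}, we call a symmetry with a non-trivial extension \emph{anomalous}.

A way around the obstruction was found in~\cite{BKK}, where the idea is credited to Ro\v cek. One adds total derivatives containing twisted chiral fields and then couples to a gauge multiplet with a semi-chiral component. This multiplet is a constrained Large Vector Multiplet~\cite{ByLR}, whose unconstrained non-Abelian version appears in~\cite{LRRUZ}. Bykov and Kuzovchikov~\cite{BK} proved that the method applies to every Abelian algebra, with $k$ twisted chiral fields for an extension of rank $2k$. They applied it to quotients and T-duality and left the non-Abelian case open.

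Our aim is to settle that case and to make the construction optimal. Let $\g$ be any finite-dimensional algebra of holomorphic isometries, with extension cocycle $C$. We prove the following.
\begin{enumerate}
\item Twisted chiral fields alone make the potential invariant, and $\g$ can then be gauged (Propositions~\ref{universal} and~\ref{gauging}).
\item If auxiliary chiral fields are also allowed, as in~\cite{HKLR}, the least number of twisted chiral fields is the least codimension of a complex subalgebra of $\g_\CC$ on which $B+iC$ is exact for some real cocycle $B$ (Proposition~\ref{optimal}). For Abelian $\g$ this lowers $k$ to $\lceil k/2\rceil$. No auxiliary chiral fields are needed if the $(1,0)$ parts of the Killing vectors are linearly independent.
\item For a locally free action, one formula gives the superspace Lagrangian of the non-Abelian T-dual at its generic points, and of a family of quotients (Proposition~\ref{dual}).
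\end{enumerate}

To our knowledge the third result is new even for $C=0$. Non-Abelian duality~\cite{OQ} is known to preserve extended supersymmetry when the complex structures are invariant~\cite{Sfetsos}, and it has been approached through generalized K\"ahler reduction~\cite{Hu}. These works do not supply a potential. The superspace treatment~\cite{CMPS} obtains dual Lagrangians after restricting the vector superfield. We impose no such restriction. We use two known ideas: the interpretation of the potential as a generating function~\cite{LRUZ,BGZ}, and symplectic reduction at a coadjoint orbit~\cite{KKS}.

Section~\ref{sec2} fixes conventions and integrates the central extension. Invariant potentials are the subject of Section~\ref{sec3}. Section~\ref{sec4} treats gauging, T-duality and quotients, and two of its proofs are given in the appendices. All statements are classical and local: manifolds are germs, and groups are neighborhoods of the identity.

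\section{Central extensions of non-Abelian isometries}\label{sec2}

Let $\M$ be a K\"ahler manifold with potential $\K$ and metric $\GG(u,u')=\K_{i\bar j}(u^i\bar u'^j+u'^i\bar u^j)$. A real Lie algebra $\g$ of dimension $n$ acts by Killing fields $\V_a=v_a+\bar v_a$, where $v_a$ is holomorphic and $[v_a,v_b]=v_{[a,b]}$. Then
\begin{equation}
\V_a\K=f_a+\bar f_a\,,\qquad \mu_a:=i(v_a\K-f_a)\,,\qquad \partial_{\bar j}\mu_a=i\K_{i\bar j}v^i_a\,,\label{moment}
\end{equation}
where $f_a$ is holomorphic and linear in $a$, and the moment map $\mu_a$ is real.

Let $\delta$ be the Chevalley--Eilenberg differential on cochains with values in functions. Thus $(\delta\Phi)_a=\V_a\Phi$ and $\delta f(a,b)=\V_af_b-\V_bf_a-f_{[a,b]}$. Since $\delta^2\K=0$, the holomorphic function $\delta f(a,b)$ is imaginary, hence constant. This defines the real 2-cocycle $C$:
\begin{equation}
\delta f=iC\,,\qquad \V_a\mu_b=\mu_{[a,b]}+C(a,b)\,.\label{cocycle}
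\end{equation}
Cochains are extended complex-multilinearly to $\g_\CC$.

\subsection{The extended group.}

Let $\widehat\g=\g\oplus\RR\cc$ have the bracket $[a,b]+C(a,b)\cc$, with $\cc$ central. Put $v_\cc=0$ and $f_\cc=i$, so that $\mu_\cc=1$. We write $G,\widehat G$ for the groups of $\g,\widehat\g$, and $G_\CC,\widehat G_\CC$ for their complexifications. A bar denotes conjugation with respect to the real form. All groups act on the right.

By~\eqref{cocycle}, the fields $v_a+f_a\partial_u$ represent $\widehat\g$ on $\M\times\CC_u$. By~\eqref{moment}, their real flows preserve $\K-u-\bar u$. They integrate to a holomorphic action $(z,u)g=(zg,u+\F(z,g))$ of $\widehat G_\CC$, and
\begin{gather}
\F(z,gg')=\F(z,g)+\F(zg,g')\,,\qquad \F(z,e^{t\cc})=it\,,\label{F1}\\
\K(z\kappa)=\K(z)+2\re\F(z,\kappa)\qquad(\kappa\in\widehat G)\,.\label{F2}
\end{gather}
Every $\Omega\in\widehat G_\CC$ is uniquely $e^{iV/2}\kappa$ with $V$ and $\kappa$ real, and then $\Omega\bar\Omega^{-1}=e^{iV}$. The gauged potential of~\cite{HKLR}, written for the extended group, is
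\begin{equation}
\K_\Omega(z):=\K(z\Omega)-2\re\F(z,\Omega)\,.
\end{equation}
For real $\kappa$ and $a$, the formulas above give
\begin{equation}
\K_{\Omega\kappa}=\K_\Omega\,,\qquad \frac{d}{d\epsilon}\Big|_{0}\K_{\Omega e^{i\epsilon a}}=2\mu_a(z\Omega)\,,\qquad \K_{\Omega e^{t\cc}}=\K_\Omega+2\im t\,.\label{Kprops}
\end{equation}
The last identity exhibits the anomaly: $\K_\Omega$ depends on a gauge field for the center.

\subsection{Local form of the potential.}

Suppose that the $v_a$ are linearly independent over $\CC$. Then $z=rg$, where $g\in G_\CC$ and $r$ lies in a complex slice. Choose a holomorphic lift $\widehat g\in\widehat G_\CC$, and define $V\in\g$ and $\chi\in\RR$ by $\widehat g\,\bar{\widehat g}{}^{-1}=e^{i(V+\chi\cc)}$. The model geometry of~\cite{BK} has the following counterpart.

\begin{prop}
Up to K\"ahler transformations, the potentials with extension $C$ are exactly the strictly plurisubharmonic functions $\K=\chi(g,\bar g)+\K_0(r,\bar r,V)$.
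\end{prop}
\begin{proof}
By~\eqref{Kprops}, $\K(rg)-2\re\F(r,\widehat g)=\K_{e^{iV/2}}(r)+\chi$. Conversely, parametrize $\widehat G_\CC$ by $\widehat g\,e^{-iu\cc}$. Then $\cc$ acts as $i\partial_u$, and $\chi+\K_0-u-\bar u$ is $\widehat G$-invariant. This is equivalent to $\delta\K=f+\bar f$ with $\delta f=iC$.
\end{proof}

\section{Invariant potentials}\label{sec3}

Chiral fields obey $\bar{\mathcal D}_\pm\mathbf Z=0$, and twisted chiral fields obey $\bar{\mathcal D}_+\mathbf S=\mathcal D_-\mathbf S=0$. Left and right semi-chiral fields obey $\bar{\mathcal D}_+\mathbf X=0$ and $\mathcal D_-\mathbf Y=0$. A point transformation preserving these constraints acts on $\mathbf Z$ and on $\mathbf S$ separately. Holomorphic functions of $(\mathbf Z,\mathbf S)$ or of $(\mathbf Z,\bar{\mathbf S})$ are total derivatives.

\begin{definition}
An invariant extension of $\K$ with $t$ twisted chiral fields is a $\g$-invariant function
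\begin{equation}
\widehat\K=\K+2\re\bigl[\Phi(z,s)+\Psi(z,\bar s)\bigr]\,,\qquad z\in Q\,,\quad s\in T\,,\label{ext}
\end{equation}
with $\Phi,\Psi$ holomorphic. Here $\g$ acts by holomorphic vector fields on the complex manifolds $T$ and $Q=\M\times\M'$, $\dim_\CC T=t$, and the action on $Q$ projects to the given one on $\M$. The coordinates of $\M'$ are the auxiliary chiral fields.
\end{definition}

\subsection{Twisted chiral fields alone.}

\begin{prop}\label{universal}
Let $\mathfrak h\subset\g$ be any subalgebra preserving $\K$, possibly zero. There is an invariant extension with $n-\dim\mathfrak h$ twisted chiral fields and no auxiliary chiral fields.
\end{prop}
\begin{proof}
Choose $f|_{\mathfrak h}=0$. Then $\mathfrak h$ is a subalgebra of $\widehat\g$, and $\F(z,\cdot)$ vanishes on its complexified group $H_\CC$. For $s\in\widehat G_\CC$ set
\begin{equation}
\widehat\K=\K+\re\bigl[\F(z,s^{-1})+\F(z,\bar s^{-1})\bigr]\,.
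\end{equation}
By~\eqref{F1}, this is unchanged when $s$ is multiplied on the left by an element of $H_\CC$. Under $s\mapsto se^{t\cc}$ it changes by $-\re(it+i\bar t)=0$. Both terms therefore define, through a local holomorphic section, an expression of the form~\eqref{ext} with $T=H_\CC\backslash G_\CC$.

For $\kappa\in\widehat G$ we have $\F(z\kappa,(s\kappa)^{-1})=\F(z,s^{-1})-\F(z,\kappa)$. The same holds with $\bar s$ in place of $s$, because $\bar\kappa=\kappa$. The two shifts cancel the one in~\eqref{F2}.
\end{proof}

The action may have fixed points here. For Abelian $\g$ and maximal isotropic $\mathfrak h$ one recovers~\cite[Proposition~7]{BK}.

\subsection{The minimal number of fields.}

Complex subalgebras can do better than real ones.

\begin{definition}
A complex subalgebra $\p\subset\g_\CC$ is admissible if there are a real 2-cocycle $B$ on $\g$ and $\lambda\in\p^*$ such that
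\begin{equation}
\tfrac12(B+iC)(a,b)=\lambda([a,b])\qquad\text{for all } a,b\in\p\,.
\end{equation}
We denote by $t(\g,C)$ the least complex codimension of an admissible subalgebra.
\end{definition}

\begin{prop}\label{optimal}
The least number of twisted chiral fields in an invariant extension of $\K$ is $t(\g,C)$. If the $v_a$ are linearly independent over $\CC$, it is attained with $Q=\M$.
\end{prop}
\begin{proof}
\emph{Lower bound.} Invariance of~\eqref{ext} means that $\re(f+\delta\Phi+\delta\Psi)=0$. At fixed $s$ the sum is holomorphic in $z$, so it does not depend on $z$. Hence $\partial_z(f+\delta\Phi)=-\partial_z\delta\Psi$. The left side is holomorphic in $s$ and the right side is antiholomorphic, so neither depends on $s$. Thus
\begin{equation}
f+\delta\Phi=\alpha(z)+\beta(s)\,,\qquad \delta\Psi=-\alpha(z)-\overline{\beta'(s)}
\end{equation}
for holomorphic 1-cochains $\alpha,\beta,\beta'$. Moreover $\re(\beta-\beta')=0$, so $\beta-\beta'$ is an imaginary constant. Adding a constant $c$ to $\alpha$ changes $\beta-\beta'$ by $\bar c-c$. We may therefore take $\beta'=\beta$:
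\begin{equation}
\delta\Phi=\alpha+\beta-f\,,\qquad\delta\Psi=-\alpha-\bar\beta\,.\label{descent}
\end{equation}
Apply $\delta$. The first equation gives $\delta\beta=iC-\delta\alpha$. Its two sides depend on different variables, so they equal a constant cocycle $\omega$. The second equation gives $\delta\alpha=-\bar\omega$. Altogether,
\begin{equation}
\delta\beta=\omega\,,\qquad\delta\alpha=-\bar\omega\,,\qquad\omega-\bar\omega=iC\,.\label{omega}
\end{equation}
In particular $\omega=\frac12(B+iC)$ for a real cocycle $B$.

Let $w_a$ be the holomorphic generators on $T$ and fix $s_0\in T$. The subalgebra $\p=\{a\in\g_\CC:w_a(s_0)=0\}$ has codimension at most $\dim T$. Evaluating $\delta\beta=\omega$ at $s_0$ gives $\omega(a,b)=-\beta_{[a,b]}(s_0)$ for $a,b\in\p$. So $\p$ is admissible.

\emph{Construction.} Let $\p$ be admissible and put $\omega=\frac12(B+iC)$. Consider the central extension $\g_\CC\oplus\CC\cc'$ defined by $\omega$. The elements $a+\lambda(a)\cc'$ with $a\in\p$ form a subalgebra. Its local homogeneous space is $T\times\CC_u$, where $\dim T=\operatorname{codim}\p$ and $\cc'$ acts as $\partial_u$. An element $a\in\g_\CC$ commutes with $\cc'$, so it acts as $w_a+\beta_a(s)\partial_u$ with $w_a$ a field on $T$. The commutation relations say that the $w_a$ represent $\g$ and that $\delta\beta=\omega$.

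Take $Q=\M$ if the $v_a$ are independent, and $Q=\M\times G_\CC$ with the diagonal action otherwise. On each of $Q$, $Q\times T$ and $Q\times\overline T$ the holomorphic generators are then independent. Holomorphic cochains on these spaces are holomorphic forms along the $G_\CC$-orbits, and $\delta$ is the exterior derivative. By the Poincar\'e lemma with parameters, closed cochains of positive degree are exact.

We can thus solve $\delta\alpha=-\bar\omega$ on $Q$. Both right-hand sides of~\eqref{descent} are now closed, so $\Phi$ and $\Psi$ exist. Finally, $\delta\widehat\K=2\re(\beta-\bar\beta)=0$.
\end{proof}

Note that $t(\g,C)=0$ exactly when $C$ is exact. This case of the proposition is the obstruction of~\cite{HKLR}.

\begin{corollary}
If $\g$ is Abelian and $C$ has rank $2k$, then $t(\g,C)=\lceil k/2\rceil$.
\end{corollary}
\begin{proof}
A skew form $\omega$ that vanishes on a subspace of codimension $t$ has rank at most $2t$. Hence $2k=\operatorname{rk}(\omega-\bar\omega)\le4t$. Conversely, write $C=\sum_{A=1}^k\phi_A\wedge\psi_A$ with real covectors, set $\phi_{k+1}=\psi_{k+1}=0$, and take
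\begin{equation}
\omega=\frac i2\sum_{j=1}^{\lceil k/2\rceil}(\phi_{2j-1}+i\phi_{2j})\wedge(\psi_{2j-1}-i\psi_{2j})\,.
\end{equation}
Then $2\im\omega=C$, and $\omega$ vanishes on the common kernel of the $\phi_{2j-1}+i\phi_{2j}$.
\end{proof}

\subsection{Examples.}

\noindent\textit{1)} The model geometry of~\cite{BK} with $k=2$ has $\K=2c\sum_{A=1}^2\re w_A\im z_A+\K_0$, where $\K_0$ is invariant under real shifts of $z_A$ and $w_A$. One twisted chiral field serves both Heisenberg pairs:
\begin{equation}
\widehat\K=2c\,(\re w_1-\re s)\im z_1+2c\,(\re w_2-\im s)\im z_2+\K_0\,.
\end{equation}
Here $w_A\mapsto w_A+\epsilon_A$ is accompanied by $s\mapsto s+\epsilon_1+i\epsilon_2$.

\medskip\noindent\textit{2)} The Euclidean algebra $\mathfrak e(2)$ acts anomalously on $\CC$ with $\K=|z|^2$. An optimal extension is $\widehat\K=\re[(z-s)(\bar z-u)]$. The twisted chiral field $s$ transforms as $z$, and the chiral field $u$ as $\bar z$.

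\medskip\noindent\textit{3)} The Siegel--Jacobi space discussed in~\cite{BK} has $\g=\mathfrak{sl}_2(\RR)\ltimes\RR^2$, with $C\ne0$ on $\RR^2$. Here $t(\g,C)=2$. Indeed, $\mathfrak{sl}_2(\CC)$ is admissible by Whitehead's lemma, and no admissible subalgebra contains $\CC^2$. One of codimension one would project onto $\mathfrak{sl}_2(\CC)$ and meet $\CC^2$ in an invariant line, which does not exist.

\medskip\noindent\textit{4)} Auxiliary chiral fields cannot always be omitted. Let $\g$ consist of all translations of $\CC^k$, so that $C$ is a multiple of the K\"ahler form, and take $Q=\M$. By~\eqref{omega}, both $\omega=\delta(f-\alpha)$ and $\bar\omega=-\delta\alpha$ vanish on $\{a\in\g_\CC:v_a=0\}$. So $\omega$ has type $(1,1)$ and a definite imaginary part. It is then non-degenerate, and $k$ twisted chiral fields are necessary.

\section{Gauging and duality with a central extension}\label{sec4}

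\subsection{Gauging.}

Let $\mathbf V$ be a real $\g$-valued superfield and let $\boldsymbol\Xi$ be a left semi-chiral superfield with values in $G_\CC$. For chiral $\Lambda$ and twisted chiral $\widetilde\Lambda$, both with values in $G_\CC$, define
\begin{equation}
\mathbf Z\mapsto\mathbf Z\Lambda\,,\qquad\mathbf S\mapsto\mathbf S\widetilde\Lambda\,,\qquad e^{i\mathbf V}\mapsto\Lambda^{-1}e^{i\mathbf V}\bar\Lambda\,,\qquad\boldsymbol\Xi\mapsto\widetilde\Lambda^{-1}\boldsymbol\Xi\Lambda\,.\label{gt}
\end{equation}
These maps preserve all constraints. The pair $(\mathbf V,\boldsymbol\Xi)$ is the multiplet of~\cite{LRRUZ}, constrained as in~\cite{BKK,ByLR}. It contains no gauge field for the center.

\begin{prop}\label{gauging}
For any $\g$ and any invariant extension $\widehat\K$, the Lagrangian
\begin{equation}
\widehat\K\bigl(\mathbf Z\,\Omega,\ \mathbf S\,\boldsymbol\Xi\,\Omega\bigr)\,,\qquad\Omega=e^{i\mathbf V/2}\,,
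\end{equation}
is invariant under~\eqref{gt}. At $\mathbf V=0$, $\boldsymbol\Xi=1$ it gives the original K\"ahler action.
\end{prop}
\begin{proof}
By the polar decomposition, $\Omega\mapsto\Lambda^{-1}\Omega\kappa$ for a $G$-valued superfield $\kappa$. Both arguments are thus multiplied by $\kappa$, which preserves $\widehat\K$. The last claim holds because $\widehat\K-\K$ is a total derivative.
\end{proof}

\subsection{The generating function.}

In Abelian duality one adds a term linear in $\mathbf V$, with a twisted chiral coefficient~\cite{RV}. We now construct its replacement for general $(\g,C)$. This term cancels the anomaly by itself, so $\mathbf S$ and $\boldsymbol\Xi$ will not be needed.

Identify $\g_\CC^*$ with the hyperplane $\xi_\cc=1$ in $\widehat\g_\CC^*$. It carries the action $\langle\xi g,a\rangle=\langle\xi,\mathrm{Ad}_ga\rangle$ and the holomorphic Poisson bracket
\begin{equation}
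\{\xi_a,\xi_b\}=\xi_{[a,b]}+C(a,b)\,.\label{PB}
\end{equation}
The action is generated by $\rho_a=\{\xi_a,\cdot\}$. The orbits carry the symplectic form $\varpi$, with $\varpi(\rho_a,\cdot)=-d\xi_a$.

Let $(\PP,\xi_0)$ be a germ of an invariant complex submanifold whose orbits have constant dimension $2m$. By the Lie--Darboux theorem it has coordinates $(q,p,\Sigma)$ such that $\Sigma$ labels the orbits and $\varpi=dp\wedge dq$. Sums over the $m$ pairs are implicit. Take a second such chart $(q',p',\Sigma)$, for which $(q,q',\Sigma)$ are also coordinates. On pairs $(\xi_L,g)\in\PP\times\widehat G_\CC$ we can then use the coordinates $g$, $\Sigma$ and
\begin{equation}
X=q(\xi_L)\,,\qquad Y=q'(\xi_R)\,,\qquad\text{where }\ \xi_R=\xi_Lg\,.
\end{equation}
Define a holomorphic function $W(g;X,Y,\Sigma)$ by requiring, at fixed $\Sigma$,
\begin{equation}
dW=p(\xi_L)\,dX-p'(\xi_R)\,dY+\langle\xi_L,dg\,g^{-1}\rangle\,.\label{dW}
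\end{equation}
To see that the right side is closed, take tangent vectors $(\eta,ag)$ and $(\eta',a'g)$. Invariance of $\varpi$ gives
\[
\xi_R^*\varpi-\xi_L^*\varpi=\varpi(\eta+\rho_a,\eta'+\rho_{a'})-\varpi(\eta,\eta')=\eta_{a'}-\eta'_a+\langle\xi_L,[a,a']_{\widehat\g}\rangle\,,
\]
which is the value of $d\langle\xi_L,dg\,g^{-1}\rangle$. So $W$ is obtained by a quadrature. It is unique up to a function of $\Sigma$, which will be a total derivative.

Our first-order Lagrangian is
\begin{equation}
\boxed{\ L=\K_\Omega(\mathbf Z)-\im W\bigl(\Omega\bar\Omega^{-1};\mathbf X,\mathbf Y,\boldsymbol\Sigma\bigr)\ }\label{L}
\end{equation}
Here $\mathbf X$ is left semi-chiral, $\mathbf Y$ is right semi-chiral and $\boldsymbol\Sigma$ is twisted chiral. Since $\xi_\cc=1$, the shift $\Omega\mapsto\Omega e^{t\cc}$ changes $\im W$ by $2\im t$. This cancels the shift in~\eqref{Kprops}. The gauge field of the center drops out, and we may take $\Omega=e^{i\mathbf V/2}$ with $\mathbf V\in\g$.

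Put $z=Z\Omega$ and $\xi=\xi_L\Omega$. Under $\Omega\mapsto\Omega e^{i\epsilon a}$, equations~\eqref{Kprops} and~\eqref{dW} give $dL/d\epsilon=2(\mu_a(z)-\re\xi_a)$. The equation of motion of $\mathbf V$ is therefore
\begin{equation}
\re\xi=\mu(z)\,.\label{constraint}
\end{equation}

\begin{prop}\label{components}
Set the fermions to zero. After an invertible change of the auxiliary component fields, and up to a total derivative,
\begin{equation}
\int d^4\theta\,L=2\,\GG(\nabla_+z,\nabla_-z)+2\langle\im\xi,F_{+-}\rangle+\langle\mu(z)-\re\xi,\mathsf D\rangle+\mathcal Q\,.\label{bos}
\end{equation}
Here $A_\pm$ and $\mathsf D$ are $\g$-valued, $\nabla_\pm z=\partial_\pm z-\V_{A_\pm}$, and $F_{+-}=\partial_+A_--\partial_-A_++[A_+,A_-]$. The term $\mathcal Q$ is a quadratic form in the remaining higher components, with coefficients depending only on the lowest ones.
\end{prop}

The proof is in Appendix~\ref{appA}. It does not assume that~\eqref{L} is gauge invariant in superspace.

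\subsection{The dual potential.}

From now on assume that the $\V_a$ are linearly independent over $\RR$ at $z_0$, and that $\re\xi_0=\mu(z_0)$. The matrix $h(a,b)=\GG(\V_a,\V_b)$ is then positive definite and $\mu$ is a submersion. Hence
\begin{equation}
\M_\PP:=\bigl\{(z,\nu)\in\M\times\g^*:\ \mu(z)+i\nu\in\PP\bigr\}\big/G
\end{equation}
is a manifold of real dimension $\dim_\RR\M+2\dim_\CC\PP-2n$. We give it the metric and $B$-field obtained by eliminating $A_\pm$ from the gauge-invariant Lagrangian
\begin{equation}
\GG(\nabla_+z,\nabla_-z)+\langle\nu,F_{+-}\rangle\,.\label{NATD}
\end{equation}
The elimination is always possible, because the symmetric part of $h(a,b)+\nu_{[a,b]}$ is positive definite.

\begin{prop}\label{dual}
The Darboux charts can be chosen so that $V=0$ is a non-degenerate critical point of $L$ over $(z_0,\xi_0)$. For any such choice let
\begin{equation}
\widetilde\K(Z,X,Y,\Sigma)=\crit_{V\in\g}\Bigl[\K_{e^{iV/2}}(Z)-\im W(e^{iV};X,Y,\Sigma)\Bigr]\label{Kdual}
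\end{equation}
be the critical value. Then:
\begin{enumerate}
\item[(a)] The metric of $\M_\PP$ is positive definite. The metric and torsion of the $\mathcal N=(2,2)$ model $\widetilde\K$ are those of $\M_\PP$, pulled back along a submersion.
\item[(b)] Suppose that the $v_a$ are independent over $\CC$, and restrict $Z$ to a complex slice through $z_0$ transverse to the $G_\CC$-orbits. Then $(Z,X,Y,\Sigma)$ are coordinates on $\M_\PP$, and $\widetilde\K$ is a generalized K\"ahler potential for it.
\end{enumerate}
\end{prop}
\begin{proof}
The charts are constructed in Appendix~\ref{appB}. The critical locus~\eqref{constraint} is then a graph over $(Z,X,Y,\Sigma)$, and $(z,\im\xi)$ maps it to $\M_\PP$. On the subset $V=0$ this map is the quotient by $G$, so it is a submersion. In case (b), the map $(Z,V,\xi_L)\mapsto(z,\xi)$ parametrizes a slice for the $G$-action on $\M\times\PP$. The submersion is then a local diffeomorphism.

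Eliminating the superfield $\mathbf V$ means eliminating all its components. The bosonic sigma model of $\widetilde\K$ is thus obtained from~\eqref{bos} by eliminating every field except the lowest components of $\mathbf Z,\mathbf X,\mathbf Y,\boldsymbol\Sigma$. The field $\mathsf D$ imposes~\eqref{constraint}. This fixes the lowest component of $\mathbf V$, whose own equation determines $\mathsf D$. The quadratic form $\mathcal Q$ vanishes at its critical points. What remains is~\eqref{NATD} with $\nu=\im\xi$, multiplied by the same factor $2$ as the original kinetic term.

For positivity, integrate~\eqref{NATD} by parts to get
\[
\GG(\nabla_+z,\nabla_-z)-\langle\partial_+\nu,A_-\rangle+\langle\partial_-\nu,A_+\rangle+\nu_{[A_+,A_-]}\,.
\]
The squared length of a vector $(\dot z,\dot\nu)$ is the critical value of this expression when both derivatives equal that vector. Let $A_+=A$ solve the equation of $A_-$. The expression is then independent of $A_-$, so we may set $A_-=A$. Its value is $\GG(\dot z-\V_A,\dot z-\V_A)\ge0$. If this vanishes, the equation of $A_-$ gives $\dot\nu_b=\nu_{[A,b]}$, and the vector is tangent to the $G$-orbit. This proves (a).

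In case (b) the form $\mathcal Q$ is non-degenerate (Appendix~\ref{appA}), so all auxiliary fields of $\widetilde\K$ are uniquely determined. It is therefore an ordinary $\mathcal N=(2,2)$ sigma model with target $\M_\PP$. Such a target is generalized K\"ahler, with the superspace Lagrangian as its potential~\cite{BLR,LRUZ}.
\end{proof}

\subsubsection{T-duality.}

Let $\PP$ be open in $\g_\CC^*$. Then $\nu$ is unconstrained, and~\eqref{NATD} is the first-order Lagrangian of de la Ossa and Quevedo~\cite{OQ}. Eliminating $\nu$ makes $A$ flat and returns $\M$. Hence $\M_\PP=(\M\times\g^*)/G$ is the non-Abelian T-dual.

The construction applies wherever~\eqref{PB} has its maximal rank $2m$ at $\xi=\mu(z)+i\nu$. A non-zero polynomial cannot vanish on all of $\mu(z)+i\g^*$, so these points form an open dense set. In case (b), duality replaces $n$ chiral fields by $m$ semi-chiral pairs and $n-2m$ twisted chiral fields. The latter are the Casimir functions of~\eqref{PB}.

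\subsubsection{The quotient.}

If $\PP$ is a point, then $W=i\langle\xi_0,V\rangle$ is a Fayet--Iliopoulos term and $\M_\PP$ is the K\"ahler quotient. By~\eqref{PB}, a fixed point exists only when $C$ is exact. For any $C$, however, one may take for $\PP$ the orbit of $\mu(z_0)+i\nu_0$, with $\nu_0$ arbitrary. This gives a quotient with a positive-definite metric. It differs from the quotients of~\cite{BK}, which typically contain a $\beta\gamma$-system.

\subsection{Examples.}

\noindent\textit{1) The Heisenberg algebra.} Let $C(a_1,a_2)=c$, and take $p=q'=\xi_1$ and $q=-p'=\xi_2/c$. For $g=e^{t_1a_1+t_2a_2}$, equation~\eqref{dW} gives $W=XY+ct_2X+t_1Y+\frac c2t_1t_2$. Hence
\begin{equation}
L=\K_\Omega-c\,\mathbf V_2\re\mathbf X-\mathbf V_1\re\mathbf Y-\im(\mathbf{XY})\,.
\end{equation}
After $\mathbf X\to-i\mathbf X$ and $\mathbf Y\to2\mathbf Y$, this is the Lagrangian of~\cite[Section~4.2.1]{BK}.

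\medskip\noindent\textit{2) $SU(2)$.} Write $\xi_a=\operatorname{tr}(\xi a)$. For $\Sigma\neq0$ use the charts
\[
\xi=\begin{pmatrix}\frac\Sigma2-pq&q(\Sigma-pq)\\p&pq-\frac\Sigma2\end{pmatrix},\qquad q'=\frac p{\Sigma-pq}\,,\qquad p'=-q(\Sigma-pq)\,.
\]
The row $(1,q)$ and the column $(1,q')^T$ are eigenvectors of $\xi$ with eigenvalue $\Sigma/2$. With $\mathsf x=(1,X)$ and $\mathsf y=(1,Y)^T$ one has $\xi_L=\Sigma\bigl(g\mathsf{yx}/(\mathsf xg\mathsf y)-\frac12\bigr)$, and~\eqref{dW} gives $W=\Sigma\log(\mathsf xg\mathsf y)$. For any locally free $SU(2)$ action, the dual potential at a non-degenerate critical point is thus
\begin{equation}
\widetilde\K=\crit_{V\in\mathfrak{su}(2)}\Bigl[\K_{e^{iV/2}}(Z)-\im\bigl(\Sigma\log(\mathsf x\,e^{iV}\mathsf y)\bigr)\Bigr]\,.
\end{equation}

\medskip\noindent\textit{3) An anomalous non-Abelian algebra.} Take $\K=c_1|z_1|^2+c_2|z_2|^2+2R(\im w)^2$, with positive constants and $\Delta=c_1-c_2\ne0$. The algebra $\mathfrak e(2)$, with $[j,t_\pm]=\pm it_\pm$ and $\bar t_+=t_-$, acts by
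\[
v_j=iz_1\partial_1-iz_2\partial_2+\partial_w\,,\qquad v_{t_-}=\partial_1\,,\qquad v_{t_+}=\partial_2\,.
\]
Here $f_j=0$, $f_{t_+}=c_1z_1$ and $f_{t_-}=c_2z_2$, so $C(t_+,t_-)=i\Delta$. Put $\xi_{t_+}=p$, $\xi_{t_-}=i\Delta q$, $\xi_j=\Sigma-ipq$ and $(q',p')=(p,-q)$. Then
\[
W\bigl(e^{\zeta t_-}e^{\varphi j}e^{\zeta't_+}\bigr)=e^{-i\varphi}XY+i\Delta\zeta X+\zeta'Y+\varphi\Sigma\,.
\]
Use the slice $Z=0$ and $\Omega=e^{\zeta t_-}e^{iVj/2}$. Then $\varphi=iV$, $\zeta'=-\bar\zeta$ and $\K_\Omega=c_1e^{-V}|\zeta|^2+\frac R2V^2$. Eliminating $\zeta$ leaves
\begin{equation}
\widetilde\K=\crit_{V\in\RR}\Bigl[\frac R2V^2-V\re\Sigma-\frac{e^V}{4c_1}\Bigl(\Delta^2|X|^2+|Y|^2+2(c_1+c_2)\im(XY)\Bigr)\Bigr]\,.
\end{equation}
The critical point is non-degenerate near $X=Y=0$.

\section{Conclusion}

We have shown that every finite-dimensional algebra of holomorphic K\"ahler isometries can be gauged in $\mathcal N=(2,2)$ superspace. When auxiliary chiral fields are allowed, the exact cost of an invariant potential is $t(\g,C)$ twisted chiral fields. The generating function of the complex coadjoint action also cancels the anomaly, and it yields non-Abelian T-duals and quotients.

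Several questions remain. When the $(1,0)$ parts of the Killing vectors are dependent, the potential~\eqref{Kdual} gives the correct geometry in redundant coordinates, and we have not removed this redundancy in general. We have also not treated global topology, or quantum effects such as the dilaton shift and the trace anomaly of non-unimodular groups.

\appendix

\section{The component Lagrangian}\label{appA}

Here we prove Proposition~\ref{components}. We use $\mathcal D_\pm=\partial_{\theta^\pm}-i\bar\theta^\pm\partial_\pm$ and $\bar{\mathcal D}_\pm=-\partial_{\bar\theta^\pm}+i\theta^\pm\partial_\pm$. Without fermions, superfields are expanded in
\[
\vartheta_\pm=\theta^\pm\bar\theta^\pm,\qquad\gamma=\theta^+\theta^-,\qquad\bar\gamma=\bar\theta^-\bar\theta^+,\qquad\tau=\theta^+\bar\theta^-,\qquad\bar\tau=\theta^-\bar\theta^+.
\]
The only non-zero products are $\vartheta_+\vartheta_-=\gamma\bar\gamma=-\tau\bar\tau$. We write $u_\pm,u_\gamma,\dots$ for the coefficients of a superfield $u$, and $[u]=\int d^4\theta\,u$ for the coefficient of $\vartheta_+\vartheta_-$. A chiral field has the form $z(x^\pm-i\vartheta_\pm)+\gamma\mathsf F$. Lie brackets in this appendix are those of $\widehat\g$.

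\paragraph{The vector multiplet.} We change variables by writing
\begin{equation}
g=e^{i\mathbf V}=\Lambda e^{i\mathbf V'}\bar\Lambda^{-1},\qquad\mathbf V'=2\vartheta_+A_++2\vartheta_-A_-+\tau\bar\phi+\bar\tau\phi+\vartheta_+\vartheta_-\mathsf D\,.
\end{equation}
Here $\Lambda$ is chiral. Its lowest component $\lambda=e^{iV/2}$ removes the lowest component $V$ of $\mathbf V$, and $\Lambda_\gamma$ removes the $\gamma$ and $\bar\gamma$ components. Modulo the center, the passage to $(V,\Lambda_\gamma,A_\pm,\phi,\mathsf D)$ is triangular and invertible. The central components will cancel.

\paragraph{The first term.} Let $\mathbf Z'=\mathbf Z\Lambda$ have components $(z,\mathsf F)$. By~\eqref{F1} and~\eqref{Kprops}, $\K_\Omega(\mathbf Z)$ differs from $\K_{e^{i\mathbf V'/2}}(\mathbf Z')$ by the total derivative $-2\re\F(\mathbf Z,\Lambda)$. Equation~\eqref{moment} gives
\begin{equation}
i(v_a-\bar v_a)\mu_b=h(a,b)\,,\qquad\mu_a(\mathbf Z')_\pm=-\GG(\partial_\pm z,\V_a)\,.\label{dmu}
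\end{equation}
Terms cubic in $\mathbf V'$ vanish, so $\K_{e^{i\mathbf V'/2}}=\K+\langle\mu,\mathbf V'\rangle+\frac14h(\mathbf V',\mathbf V')$. Also $[\K]=2\GG(\partial_+z,\partial_-z)+\K_{i\bar j}\mathsf F^i\bar{\mathsf F}^j-\partial_+\partial_-\K$. Up to a total derivative we obtain
\begin{equation}
[\K_\Omega]=2\GG(\nabla_+z,\nabla_-z)+\langle\mu,\mathsf D\rangle+\K_{i\bar j}\mathsf F^i\bar{\mathsf F}^j-\tfrac12h(\phi,\bar\phi)\,.\label{first}
\end{equation}

\paragraph{The second term.} Shift $x^+\to x^++i\vartheta_+$ and $x^-\to x^--i\vartheta_-$. This changes $[W]$ by a total derivative. The constrained fields become
\[
\boldsymbol\Sigma=\Sigma+\tau\Sigma_\tau\,,\quad\mathbf X=X+\tau X_\tau+\vartheta_-X_-+\gamma X_\gamma\,,\quad\mathbf Y=Y+\tau Y_\tau+\vartheta_+Y_++\bar\gamma Y_{\bar\gamma}\,,
\]
with independent coefficients. Now $\Lambda$ contains only $1,\vartheta_-,\gamma$, and $\bar\Lambda$ contains only $1,\vartheta_+,\bar\gamma$. In $\mathbf V'$, the field $\mathsf D$ is replaced by $\mathsf D+2i(\partial_+A_--\partial_-A_+)$.

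The even derivation $E=\theta^-\partial_{\theta^-}$ satisfies $[Eu]=[u]$ and annihilates $\mathbf Y$, $\boldsymbol\Sigma$ and $\bar\Lambda$. With $P=p(\xi_L)$, equation~\eqref{dW} gives
\[
EW=P\,E\mathbf X+\langle\xi_L,J\rangle\,,\qquad J=(Eg)g^{-1}=(E\Lambda)\Lambda^{-1}+\mathrm{Ad}_\Lambda\bigl(iE\mathbf V'-\tfrac12[\mathbf V',E\mathbf V']\bigr)\,.
\]
The superfield $J$ contains only $\vartheta_-,\gamma,\bar\tau$ and $\vartheta_+\vartheta_-$. All of these are annihilated by multiplication with $\vartheta_-$ or $\gamma$. Hence
\[
J_{\bar\tau}=i\,\mathrm{Ad}_\lambda\phi\,,\qquad[J]=\mathrm{Ad}_\lambda\bigl(i\mathsf D-2F_{+-}+\tfrac12[\bar\phi,\phi]\bigr)\,.
\]
Since $\mathbf X$ and $\boldsymbol\Sigma$ have no $\vartheta_+$ or $\bar\gamma$ components, $(\xi_L)_+=P_+\partial_p\xi_L$ and $(\xi_L)_{\bar\gamma}=P_{\bar\gamma}\partial_p\xi_L$. Define
\[
X'_-=X_-+\langle\partial_p\xi_L,J_-\rangle\,,\quad X'_\gamma=X_\gamma+\langle\partial_p\xi_L,J_\gamma\rangle\,,\quad\eta=-i(\xi_L)_\tau\lambda+\tfrac12\rho_{\bar\phi}\in T_\xi\PP\,.
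\]
The top component of $EW$ is then
\begin{equation}
[W]=P_+X'_-+P_{\bar\gamma}X'_\gamma+\langle\eta,\phi\rangle+\langle\xi,i\mathsf D-2F_{+-}\rangle\,.\label{second}
\end{equation}
At fixed $g$, both $(X,Y,\Sigma)$ and $(X,P,\Sigma)$ are coordinates on $\PP$. Therefore $(P_+,P_{\bar\gamma},X'_-,X'_\gamma,\eta)$ replace the higher components of $\mathbf X,\mathbf Y,\boldsymbol\Sigma$ invertibly.

Subtracting the imaginary part of~\eqref{second} from~\eqref{first} gives~\eqref{bos}, with
\begin{equation}
\mathcal Q=\K_{i\bar j}\mathsf F^i\bar{\mathsf F}^j-\tfrac12h(\phi,\bar\phi)-\im\bigl(\langle\eta,\phi\rangle+P_+X'_-+P_{\bar\gamma}X'_\gamma\bigr)\,.
\end{equation}
Central components drop out because $\mu_\cc=\xi_\cc=1$, $\eta_\cc=0$ and $v_\cc=0$.

The fields $(Z_\gamma,\Lambda_\gamma)$ enter only through $\mathsf F$. In case (b) of Proposition~\ref{dual} they correspond bijectively to $\mathsf F$. Since $h>0$, eliminating $\phi$ leaves a definite form in $\eta$. Thus $\mathcal Q$ is non-degenerate in that case.

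\section{The choice of Darboux charts}\label{appB}

Let $\mathcal E$ be the tangent space to the orbit at $\xi_0$. The charts determine complex Lagrangian subspaces $\ell=\ker dq$ and $\ell'=\ker dq'$ of $\mathcal E$. Linear symplectic changes of the charts realize any pair $(\ell,\ell')$. The functions $(q,q',\Sigma)$ are coordinates exactly when $\ell\cap\ell'=0$.

Vary $V=2\epsilon a$ at fixed $Z,X,Y,\Sigma$, and let $\eta\in\mathcal E$ be the variation of $\xi$. The variations of $\xi_L$ and $\xi_R$ are $\eta-i\rho_a\in\ell$ and $\eta+i\rho_a\in\ell'$. By~\eqref{constraint} and~\eqref{dmu}, $a$ lies in the kernel of the Hessian exactly when $a=h^{-1}\re\eta$. In that case
\begin{equation}
(1-N)\eta\in\ell\,,\qquad(1+N)\eta\in\ell'\,,\qquad\text{where }\ N\eta:=i\rho_{h^{-1}\re\eta}\,.\label{kernel}
\end{equation}

The real-linear operators $1\pm N$ are invertible. Indeed, suppose that $N\eta=\pm\eta$, and let $a=h^{-1}\re\eta$. Then $h(a,a)=\re\eta_a=\pm\re(i\{\xi_a,\xi_a\})=0$, so $a=0$ and $\eta=0$. Moreover,
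\[
\im\varpi(N\eta,\eta')=-h^{-1}(\re\eta,\re\eta')
\]
is symmetric. So the Cayley transform $\mathcal T=(1-N)(1+N)^{-1}$ preserves $\im\varpi$. Fix any $\ell'$. By~\eqref{kernel}, it suffices to find $\ell$ transverse to both $\ell'$ and $\mathcal T\ell'$. Both are real Lagrangian subspaces for $\im\varpi$.

Every such subspace $\mathcal R$ has a complex Lagrangian complement. The form $\varpi$ is real on $\mathcal R$, with kernel $I=\mathcal R\cap i\mathcal R$. Write $\mathcal R=I\oplus\mathcal R_0$ and choose a real Darboux basis $(e_j,e'_j)$ of $\mathcal R_0$. The subspace $\mathcal E_0=\mathcal R_0\oplus i\mathcal R_0$ is complex symplectic. Counting dimensions, $I$ is Lagrangian in $\mathcal E_0^\perp$. If $I'$ is a Lagrangian complement to $I$ there, then $I'\oplus\operatorname{span}_\CC(e_j+ie'_j)$ is a complex Lagrangian subspace transverse to $\mathcal R$.

The complex Lagrangian Grassmannian is connected, and failure of transversality is a real-analytic condition. Each of our two conditions therefore holds on an open dense set, and a suitable $\ell$ exists.

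\end{document}
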